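\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\fin}{\null\hfill$\triangle$}
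\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip\noindent}
\newcommand{\recall}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\title{Algebras over the moduli spaces of marked vertical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the algebraic structure governed by the Bottman--Oblomkov varieties $\ol{2M}_\bn^\bC$.
An algebra over them with invertible whiskers is an $E_4$-algebra with a trivialized circle action.
Over the real 2-associahedra it is an $E_2$-algebra, which answers a question of Bottman and Carmeli.
The two-line spaces parametrize Ma'u--Woodward morphisms of cohomological field theories, and we show that these are exactly the $E_2$-maps.
Finally, the varieties $\ol{2M}_\bn^\bC$ act on a generically semisimple Frobenius manifold precisely at its semisimple points, where the action computes the canonical coordinates.
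\end{abstract}

\maketitle

\section{Introduction}

Fix $r\geq1$ and $\bn\in\bZ_{\geq0}^r\setminus\{\mathbf0\}$.
Bottman's realized 2-associahedron $\ol{2M}_\bn^\bR$ \cite{B1,B2} compactifies the space of $r$ vertical lines in $\bR^2$, the $i$-th of which carries $n_i$ marked points, modulo translations and dilations.
Bottman and Oblomkov \cite{BO} replaced $\bR$ by $\bC$.
They obtained a proper variety $\ol{2M}_\bn^\bC$ with a forgetful map $\pi$ to $\ol M_r:=\ol M_{0,r+1}$.

The associahedra and the varieties $\ol M_r$ are important because of what they act on: their algebras are $A_\infty$-algebras resp.\ tree-level cohomological field theories (CohFTs).
In this paper, we supply the missing term in the following analogy:
\[
\ol M\::\:\text{tree-level CohFT}\:::\:\ol{2M}^\bC\::\;?
\]

A $\ol{2M}$-algebra (\S\ref{ss:U}) is an object $Y$ with coherent operations $Y^{\otimes|\bn|}\to Y$ parametrized by the spaces $\ol{2M}_\bn$.
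In the real case, it is an $(A_\infty,2)$-category with one object and one 1-morphism.
Lines are allowed to be unmarked, so there are infinitely many families of operations in each arity.
The simplest unary ones are the \emph{whiskers}, given by the points $\ol{2M}_{(1,0)}$ and $\ol{2M}_{(0,1)}$.
They describe horizontal composition with the 1-morphism, so they are invertible when it is a weak identity.

All of our operads have no nullary operations; in particular, $E_n$-algebras are nonunital.
We fix a symmetric monoidal $\infty$-category $\cC$, such as spaces, spectra, or chain complexes.
Here is our main result.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] The $\infty$-category of $\ol{2M}^\bC$-algebras in $\cC$ with invertible whiskers is equivalent to that of algebras over the operad $T_2$ of Chen--Gibney--Krashen spaces of points in $\bC^2$.
It is therefore equivalent to
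\[
\Alg_{E_4}(\cC)^{hS^1}\times_{\Fun(BS^1,\cC)}\cC,
\]
where $S^1$ acts on $E_4$ by scalar multiplication on $\bC^2$.
\item[(b)] The $\infty$-category of $\ol{2M}^\bR$-algebras in $\cC$ with invertible whiskers is equivalent to $\Alg_{E_2}(\cC)$.
\end{enumerate}
\end{theorem}

\noindent
Bottman and Carmeli \cite[\S1.1]{BC} asked how the 2-associahedra are related to $E_2$, and what structure an $(A_\infty,2)$-category induces on the endomorphisms of an identity 1-morphism.
Part (b) answers this for homotopy-coherent algebras.
Its closest predecessors are Batanin's theorem \cite{Ba} that the Getzler--Jones $n$-operad symmetrizes to the Fulton--MacPherson operad, and Bottman's cellular operad \cite{B3}.
The main issue for us is the unmarked lines, which do not occur in the Getzler--Jones $n$-operad.

The case of two lines is already interesting.
The variety $\ol{2M}_{(n,0)}^\bC$ is the complexified multiplihedron of Ma'u and Woodward \cite{MW}.
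It defines the \emph{morphisms of CohFTs}, of which the quantum Kirwan map is the basic example \cite{Wo}.
We determine the homotopy-coherent morphisms of this kind, without curvature term.

\begin{theorem}\label{thm:MW}
Let $A$ and $B$ be $\ol M$-algebras in $\cC$.
The space of Ma'u--Woodward morphisms $A\to B$ is naturally equivalent to the space of maps between the underlying $E_2$-algebras.
\end{theorem}

It remains to ask whether $\ol{2M}^\bC$ acts on the CohFTs that arise in geometry.
By an \emph{extension} of an $\ol M$-algebra, we mean a $\ol{2M}^\bC$-algebra with invertible whiskers whose one-line part is the given algebra.
For an $E_\infty$-ring $R$, call an $\ol M$-algebra $A$ in $R$-modules \emph{\'etale} if $\pi_0A$ is a unital \'etale $\pi_0R$-algebra and $\pi_*A=\pi_*R\otimes_{\pi_0R}\pi_0A$.
When $R=\bC[\beta^{\pm1}]$ with $|\beta|=2$, the fundamental classes $[\ol M_n]$ give operations $m_n$ on $V=\pi_0A$.
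We then write $ab=m_2(a,b)$, and the big quantum product is
\[
a\star_sb=\sum_{n\geq0}\frac1{n!}\,m_{n+2}(a,b,s,\ldots,s).
\]

\begin{theorem}\label{thm:QH}
\leavevmode
\begin{enumerate}
\item[(a)] Over any $E_\infty$-ring, the space of extensions of an \'etale $\ol M$-algebra is contractible.
\item[(b)] Fix an extension of any $\ol M$-algebra over $\bC[\beta^{\pm1}]$.
Let $\phi_n$ be the operation on $V$ given by the closure in $\ol{2M}^\bC_{(1,\ldots,1)}$ of a general fiber of $\pi\colon 2M^\bC_{(1,\ldots,1)}\to M_{0,n+1}$, with $\phi_1=\mathrm{id}$.
Then the series $\Phi(t)=\sum_{n\geq1}\phi_n(t,\ldots,t)/n!$ satisfies
\[
d\Phi_t(ab)=d\Phi_t(a)\star_{\Phi(t)}d\Phi_t(b).
\]
\item[(c)] Let $\cF$ be a connected complex Frobenius manifold that is semisimple at some point.
The tree-level CohFT at $s\in\cF$ is induced by a $\ol{2M}^\bC$-algebra over $\bC[\beta^{\pm1}]$ with invertible whiskers if and only if $s$ is semisimple.
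In this case, $\Phi^{-1}$ is the system of canonical coordinates centered at $s$.
\end{enumerate}
\end{theorem}

\noindent
For instance, $\ol{2M}^\bC$ acts on $QH^*(\bP^1)=\bC[h]/(h^2-1)$, and the curve $\ol{2M}^\bC_{(1,1)}$ acts by $(h,h)\mapsto-h/2$.

The paper is organized as follows.
\begin{enumerate}
\item[\bf\S\ref{s:MW}:] We explain how to build operads from compactified moduli spaces by attaching cells. As a warm-up, we use this to prove Thm.~\ref{thm:MW}.
\item[\bf\S\ref{s:main}:] We prove Thm.~\ref{thm:main}. We remove the unmarked lines in two stages, each of which rests on the contractibility of a Ran space.
\item[\bf\S\ref{s:QH}:] We deduce Thm.~\ref{thm:QH}.
\item[\bf\S\ref{s:further}:] We list some questions that we leave open.
\item[\bf\S\ref{s:examples}:] We work out two examples.
\end{enumerate}

\section{Morphisms of CohFTs via cell attachments}\label{s:MW}

In this section, we compare the operad $\cQ$ of Ma'u--Woodward morphisms with a real blowup $\cJ$ of it.

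Spaces are compactly generated and weak Hausdorff, and operads are symmetric.
An \emph{equivalence} of operads with the same colors is a weak homotopy equivalence on each space of operations.
Topological operads model $\infty$-operads \cite{CM,CHH}, and $P\mapsto\Alg_P(\cC)$ takes homotopy pushouts to pullbacks.
We write $F_n$ for the Fulton--MacPherson model of $E_n$, which we recall in \S\ref{ss:FT}.

\begin{proof}[Proof of Thm.~\ref{thm:MW}]
By Lemma~\ref{lem:J}, $\Alg_\cJ(\cC)$ is the arrow category of $\Alg_{E_2}(\cC)$.
By Lemma~\ref{lem:Q},
\[
\Alg_\cQ(\cC)\simeq\Fun(\Delta^1,\Alg_{E_2}(\cC))\times_{\Alg_{E_2}(\cC)^2}\Alg_{\ol M}(\cC)^2.
\]
Now take the fiber over $(A,B)$.
\end{proof}

\subsection{Attaching cells to an operad}\label{ss:cells}

\begin{definition}
Let $\Gamma$ be $S^1$ or the trivial group, and let $P$ be an operad with a homomorphism $\Gamma\to P(1)$.
Then $\Gamma_k:=\Gamma\times(\Gamma\wr S_k)$ acts on $P(k)$.
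A \emph{cell} of arity $k\geq1$ is a $\Gamma_k$-CW pair $(X,\partial X)$ on which $\Gamma^{k+1}$ acts freely, together with an equivariant map $\partial X\to P(k)$.
We denote by $P[X]$ the universal operad under $P$ in which this map extends equivariantly to $X$.
As an operad of sets, it is $P$ with $X\setminus\partial X$ freely and equivariantly adjoined.
The group $\Gamma$ is trivial except in Lemma~\ref{lem:circle}, and when it is trivial we also allow colored operads.
\fin
\end{definition}

The following form of left properness is standard; compare \cite{BB,HRY}.
We give the proof because the symmetric groups do not act freely on our spaces.

\begin{lemma}\label{lem:cells}
For any map $P\to P'$, the operad $P'[X]$ is the homotopy pushout of $P'\leftarrow P\to P[X]$.
The same holds for a well-ordered sequence of cell attachments.
\end{lemma}

\begin{proof}
\step{1}{$P[X]$ is invariant under equivalences of $P$, and under equivariant maps of cells that are nonequivariant equivalences on $X$ and $\partial X$.}
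The usual description of a free extension filters $P[X](n)$ as $P(n)=P_0\subset P_1\subset\cdots$.
Consider the rooted trees with leaves $1,\ldots,n$, with some white vertices, and with $j$ black vertices of $k$ inputs each.
We require the two types to alternate along each path from a leaf to the root, starting and ending with white.
We get $P_j$ from $P_{j-1}$ by attaching, for each such tree, the space
\begin{align}\label{eq:cells}
\Bigl(\prod_{v\text{ white}}P(\mathrm{in}(v))\times\prod_{v\text{ black}}X\Bigr)\Big/\Gamma^{j(k+1)}
\end{align}
along the locus where some black label lies in $\partial X$.
There is one factor $\Gamma$ for each edge at a black vertex.
No further quotient occurs: in the absence of nullary operations, these trees have no automorphisms.
The space \eqref{eq:cells} is a fiber bundle over $(X/\Gamma^{k+1})^j$ with fiber $\prod P(\mathrm{in}(v))$, and the inclusion of the attaching locus is a closed cofibration.
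The claim follows from the gluing lemma.

\step{2}{We prove the lemma.}
Apply Step 1, with trivial $\Gamma$, to the cells $(D^j,S^{j-1})\times S_k$.
This shows that the usual model structure is left proper on operads without nullary operations, so pushouts along cofibrations are homotopy pushouts.
By Step 1 again, we may replace $X$ by $X\times ES_k$, over both $P$ and $P'$.
The group $\Gamma_k$ now acts freely, so $P\to P[X\times ES_k]$ is a cofibration.
For a sequence of attachments, pass to the colimit.
\end{proof}

Our cells will be compact semialgebraic pairs with semialgebraic actions, and these have equivariant CW structures \cite{PS}.
In this section, we recognize cell attachments as follows.
Suppose that $P\subset P''$ are operads of compact Hausdorff spaces.
Suppose that, as an operad of sets, $P''$ is obtained from $P$ by adjoining the interiors of compact pairs $(X,\partial X)$ contained in $P''$, with finitely many trees contributing to each arity.
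Then $P''$ is obtained from $P$ by attaching these cells.
Indeed, at each stage the comparison map is a continuous injection from a compact space to a Hausdorff space, hence an embedding.

We also need Smale's Vietoris theorem, in the following form.

\recall{Main Theorem, \cite{Sm}}{Let $f\colon X\to Y$ be a surjection of compact metric ANRs, with $Y$ connected.
If every fiber is a $c$-connected ANR, for some $c\geq0$, then $f$ is an isomorphism on $\pi_i$ for $i\leq c$.}

\subsection{The operads $F_n$ and $T_d$}\label{ss:FT}

A configuration of $k$ distinct points in $\bR^n$ determines a ray in $(\bR^n)^S/\bR^n$ for each $S\subset\{1,\ldots,k\}$ with $\#S\geq2$.
The space $F_n(k)$ is the closure of the set of these tuples of rays.
Using $\bC^d$ and complex lines instead, we obtain the smooth projective variety $T_d(k)$ of \cite{CGK}.
A point of either space is a rooted tree with a configuration of at least two points at each vertex.
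Each configuration is taken modulo translations and $\bR_{>0}$ resp.\ $\bC^*$.
Grafting makes $F_n$ and $T_d$ into operads.
We have $T_1=\ol M$, and there is an evident map $F_{2d}\to T_d$.
The case $d=1$ defines the $E_2$-algebra underlying an $\ol M$-algebra.

The next lemma is Drummond-Cole's theorem \cite{DC} for $d=1$.
Its chain-level version for all $d$ is due to Dotsenko, Hoefel, Shadrin, and Solomadin \cite{DHSS}.
We include a proof in spaces for completeness.

\begin{lemma}\label{lem:circle}
The operad $T_d$ is the homotopy pushout of $*\leftarrow S^1\to F_{2d}\rtimes S^1$.
Hence
\begin{align}\label{eq:circle}
\Alg_{T_d}(\cC)\simeq\Alg_{E_{2d}}(\cC)^{hS^1}\times_{\Fun(BS^1,\cC)}\cC,
\end{align}
compatibly with restriction along $\{0\}\times\bC\subset\bC^2$.
\end{lemma}

\begin{proof}
Take $\Gamma=S^1$.
The operad $F_{2d}\rtimes S^1$ is obtained from its unary part $S^1$ by attaching the cells $(F_{2d}(k),\partial F_{2d}(k))\times(S^1)^k$ for $k\geq2$.
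The group $\Gamma^{k+1}$ acts freely on them, because $S^1$ acts freely on $F_{2d}(k)$.
By Lemma~\ref{lem:cells}, the homotopy pushout is the strict one.
This consists of compact spaces, whose points are trees of configurations modulo translations and $\bC^*$.
Its map to $T_d$ is a continuous bijection, hence an isomorphism.
Formula \eqref{eq:circle} follows, since a semidirect product $P\rtimes\Gamma$ models the homotopy orbits of $\Gamma$ on the $\infty$-operad $P$ (compare \cite{SW} and \cite[\S5.4.2]{Lu}).
\end{proof}

\subsection{The operads $\cQ$ and $\cJ$}

\begin{definition}
Let $Q(n)$ be the closure of $\Conf_n(\bC)/\bC$ in $\ol M_n\times(\bP^1)^{\binom n2}$, embedded by its shape and the differences $z_i-z_j$.
This is the space of \cite{MW}.
It is identified with $\ol{2M}^\bC_{(n,0)}$ by placing the two lines at $0$ and $1$.
Let $J(n)$ be the closure of $\Conf_n(\bC)/\bC$ in $F_2(n)\times[0,\infty]^{\binom n2}$, where we now use the distances $|z_i-z_j|$.
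Such a compactification appears in \cite[\S5]{Me}.

Define an operad $\cJ$ with two colors $a,b$ as follows.
The operations with output $a$ are $\cJ(a,\ldots,a;a)=F_2(n)$.
The space $\cJ(c_1,\ldots,c_n;b)\subset J(n)$ is the locus where $|z_i-z_j|=\infty$ whenever $c_i=b$ and $j\neq i$.
Composition is that of $F_2$ on the first factor.
Points inserted at an input of color $a$ have mutual distance $0$, and points inserted at an input of color $b$ keep their mutual distances.
In both cases, they inherit the distances of that input to the other inputs.

Define $\cQ$ in the same way from $\ol M$ and $Q(n)$.
The space of \emph{Ma'u--Woodward morphisms} $A\to B$ is the fiber of $\Alg_\cQ(\cC)\to\Alg_{\ol M}(\cC)^2$ over $(A,B)$.
\fin
\end{definition}

Fix a tree $\xi\in F_2(n)$.
Over $\xi$, the distances between points that separate at a vertex $v$ have fixed ratios, so they are determined by one size $\lambda_v\in[0,\infty]$.
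A child of $v$ is infinitesimal compared with $v$, and there is no other constraint.
The fiber of $J(n)\to F_2(n)$ is therefore
\begin{align}\label{eq:Lambda}
\Lambda_\xi=\bigl\{(\lambda_v)\:\big|\:\lambda_w=0\text{ or }\lambda_v=\infty\text{ whenever $w$ is a child of $v$}\bigr\}.
\end{align}
The points of $Q(n)$ have the same description, with complex sizes $\lambda_v\in\bP^1$.

\begin{lemma}\label{lem:J}
There is an equivalence $\Alg_\cJ(\cC)\simeq\Fun(\Delta^1,\Alg_{F_2}(\cC))$ over $\Alg_{F_2}(\cC)^2$.
\end{lemma}

\begin{proof}
Let $F_2^\to$ be the two-colored operad that has $F_2(n)$ wherever $\cJ$ has a nonempty space of $n$-ary operations.
Its algebras are the arrows of $F_2$-algebras \cite[Thm.~2.4.3.18]{Lu}.
By Smale's theorem, it suffices to show that $\cJ\to F_2^\to$ has contractible fibers.

The polyhedron $\Lambda_\xi$ is a union of two pieces that meet in one point.
The first is the interval on which all sizes but that of the root vanish.
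The second is the locus where the root has size $\infty$, which is the product of the spaces $\Lambda$ for the subtrees above the root.
By induction, $\Lambda_\xi$ is contractible.
An input of color $b$ forces $\lambda_v=\infty$ along its path to the root.
The fiber is then a product of spaces $\Lambda$ for the remaining subtrees, so it is again contractible.
\end{proof}

\begin{lemma}\label{lem:Q}
The operad $\cQ$ is the homotopy pushout of $\ol M\sqcup\ol M\leftarrow F_2\sqcup F_2\to\cJ$.
\end{lemma}

\begin{proof}
A point of $\bP^1$ depends continuously on its argument and its modulus in $[0,\infty]$, so there is a map of operads $\cJ\to\cQ$.

By \eqref{eq:Lambda}, both operads are freely generated as operads of sets, over their single-colored parts, by the spaces $\Conf_n(\bC)/\bC$ for $n\geq1$.
Indeed, the vertices of size $0$ resp.\ $\infty$ are operations of color $a$ resp.\ $b$, and the other vertices are generators.
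The unary generator is inserted wherever the color changes along an edge.
Thus $\cJ$ is obtained from $F_2\sqcup F_2$ by attaching the cells $J(n)$.
The strict pushout maps to $\cQ$ by a continuous bijection with compact source, hence isomorphically.
Now apply Lemma~\ref{lem:cells}.
\end{proof}

\section{Algebras over $\ol{2M}$ via Ran spaces}\label{s:main}

In this section, we treat $\bK=\bC$ and $\bK=\bR$ together.
We set $\cT=T_2$ in the first case and $\cT=F_2$ in the second.
We will construct an operad $\cU$ whose algebras are the $\ol{2M}^\bK$-algebras.
Let $N=\cU(1)$ be its monoid of unary operations, and let $\cU'$ be the pushout of $*\leftarrow N\to\cU$.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lemma~\ref{lem:U}, $\cU$ is obtained from $N$ by attaching cells, so $\cU'$ is a homotopy pushout.
Lemma~\ref{lem:forget} shows that $\cU'\simeq\cT$.
Hence
\[
\Alg_\cT(\cC)\simeq\Alg_\cU(\cC)\times_{\Alg_N(\cC)}\cC.
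\]
The objects on which $N$ acts by equivalences form a full subcategory of $\Alg_N(\cC)$, equivalent to $\Fun(BN,\cC)$.
The classifying space $BN$ is contractible by Lemma~\ref{lem:BN}.
So $\Alg_\cT(\cC)$ is the full subcategory of $\Alg_\cU(\cC)$ on which $N$ acts by equivalences.

The whiskers generate $\pi_0N$.
Indeed, every component of a unary cell with at least three lines meets the boundary of that cell, so we can induct on the number of lines.
This proves (b) and the first claim of (a).
The second claim is \eqref{eq:circle}.
\end{proof}

\subsection{Definition of $\cU$}\label{ss:U}

We recall what we need from \cite[Thm.~1.1 and \S3.2]{BO} and \cite[Thm.~1.1]{B2}.
A point of $\ol{2M}^\bK_\bn$ is a \emph{stable plane-tree}.
It includes a rooted tree of components.
Each component is a copy of $\bK^2$ with some vertical lines, and with special points on them where marked points or further components are attached.
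Each line of a component stands for one or more of the original $r$ lines, which we say \emph{belong} to that component.

The space $\ol{2M}^\bC_\bn$ is a proper irreducible variety of dimension $|\bn|+r-3$, apart from the point $\ol{2M}_{(1)}$.
It is stratified by finitely many combinatorial types, and its open stratum $2M_\bn^\bC$ consists of the \emph{smooth} plane-trees.
Its topology is that of Gromov convergence.
The same is true of the topology on the compact space $\ol{2M}_\bn^\bR$, which therefore embeds in $\ol{2M}_\bn^\bC$ as the semialgebraic set of real, ordered plane-trees.

We use two properties of a Gromov-convergent sequence $C^\nu\to C$.
Both can also be read off from the gluing formula for the charts in \cite[\S3.2]{BO}.
\begin{enumerate}
\item[(G1)] Suppose that the $C^\nu$ are smooth, and let $\alpha$ be a component of $C$.
After suitable translations and dilations, each marked point above $\alpha$ converges to the special point of $\alpha$ that leads to it.
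The lines that belong to $\alpha$ converge to their positions in $\alpha$, and the other lines tend to infinity.
\item[(G2)] Suppose that the $C^\nu$ lie in one stratum.
Their tree of components is a contraction of that of $C$.
Each component of $C^\nu$ converges, in its own space $\ol{2M}_{\mathbf m}$, to a plane-tree whose components form the piece of $C$ contracted to it.
\end{enumerate}

\begin{definition}
A \emph{screen of type $(k,r)$}, where $k,r\geq1$ and $k+r\geq3$, consists of distinct points $z_1,\ldots,z_k\in\bK^2$ and an unordered set of $r$ vertical lines whose union contains them.
Screens are taken modulo translations and dilations by $\bC^*$ resp.\ $\bR_{>0}$.
The components of a plane-tree $C$ form a tree of screens $\tau(C)$, whose leaves are the marked points.

A \emph{$\ol{2M}^\bK$-space} is a space $Y$ with a map $Y^k\to Y$ for each screen of type $(k,r)$, equivariantly for $S_k$.
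We require that composition along $\tau(C)$ define a continuous map $\ol{2M}^\bK_\bn\times Y^{|\bn|}\to Y$ for every $\bn$.
\fin
\end{definition}

\noindent
This unwinds the notion of a category over a relative 2-operad \cite{BC}, in the case of one object and one 1-morphism.
For $\bK=\bC$, we have also imposed invariance under relabeling.

Let $X_{k,r}$ be the space of plane-trees with $r$ lines and with $k$ marked points numbered $1,\ldots,k$.
It is a finite disjoint union of spaces $\ol{2M}^\bK_\bn$, modulo relabeling of the lines if $\bK=\bC$.
Let $\partial X_{k,r}$ be its non-smooth locus.
This is a compact semialgebraic $S_k$-pair, and $X_{k,r}\setminus\partial X_{k,r}$ is the set of screens of type $(k,r)$.

\begin{lemma}\label{lem:U}
Starting from the trivial operad, we can attach the cells $(X_{k,r},\partial X_{k,r})$ along $\tau$, in any well-order that refines the product order on the pairs $(k,r)$.
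The resulting operad $\cU$ consists of the trees of screens.
Its strict algebras in spaces are the $\ol{2M}^\bK$-spaces.
\end{lemma}

\begin{proof}
A component of $C\in\partial X_{k,r}$ has type $(k',r')$ with $k'\leq k$ and $r'\leq r$.
It varies freely within the stratum of $C$, so $k'+r'<k+r$ for dimension reasons.
Thus $\tau(C)$ lies in the operad already constructed.

We may check the continuity of $\tau$ on $\partial X_{k,r}$ along sequences that lie in one stratum.
There it follows from (G2), from continuity on the earlier cells, and from the continuity of composition.
The last two statements are the description of $P[X]$ as a set and its universal property.
\end{proof}

A \emph{$\ol{2M}^\bK$-algebra in $\cC$} is an algebra over $\cU$.
The cells $X_{1,r}$ generate $N$, and they may be attached first.
For $\bK=\bC$, the cells $X_{k,1}$ generate the suboperad $\ol M$.

\subsection{Ran spaces}

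Set $L=\bP^1$ and $H=S^1$ if $\bK=\bC$.
Set $L=[-\infty,\infty]$ and $H=\{1\}$ if $\bK=\bR$.
Let $A\subset L$ be a finite set that contains $L\setminus\bK$.
We denote by $\Ran_j(A)$ the space of subsets of $L$ that consist of $A$ and at most $j$ other points, with the Hausdorff metric.
We denote the colimit over $j$ by $\Ran(A)$, and we put $A_0=\{0\}\cup(L\setminus\bK)$.

\begin{lemma}\label{lem:Ran}
The space $\Ran_j(A)$ is a $(j-1)$-connected compact ANR, and $\Ran(A_0)/H$ is contractible.
\end{lemma}

\begin{proof}
We begin with the usual argument for Ran spaces \cite[\S3.4.1]{BD}.
Union makes $\Ran(A)$ a path-connected monoid in which every element is idempotent.
The induced operation on $\pi_i$ is the group law, so every element of $\pi_i$ is idempotent and hence trivial.

We obtain $\Ran_j(A)$ from $\Ran_{j-1}(A)$ by attaching $\operatorname{Sym}^jL$ along the locus $D$ of divisors that are nonreduced or meet $A$.
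In particular, it is a compact ANR.
The pair $(\operatorname{Sym}^jL,D)$ is $(j-1)$-connected.
For $\bK=\bC$, this is the Lefschetz theorem for a hypersurface in $\bP^j$.
For $\bK=\bR$, the pair has only $j$-dimensional relative cells.
So $(\Ran(A),\Ran_j(A))$ is $j$-connected, which proves the first claim.

It remains to treat the quotient for $\bK=\bC$.
When $A=A_0$, the attachments above are equivariant, so $\Ran(A_0)$ has the equivariant homotopy type of an $S^1$-CW complex.
The fixed locus of $S^1$ is a point.
The map $z\mapsto z^m$ identifies the fixed locus of the $m$-th roots of unity with $\Ran(A_0)$.
All fixed loci are thus weakly contractible.
By the equivariant Whitehead theorem, $\Ran(A_0)$ is equivariantly contractible, so its quotient is contractible.
\end{proof}

\subsection{The unary operations have contractible classifying space}

We will regard $N$ as the monoid of broken trajectories of the dilation flow on $\Ran(A_0)/H$.
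The idea of recovering a space from its broken trajectories is due to Cohen, Jones, and Segal \cite{CJS}.

\begin{lemma}\label{lem:BN}
The space $BN$ is weakly equivalent to $\Ran(A_0)/H$, and hence to a point.
\end{lemma}

\begin{proof}
Let $N_j\subset N$ be generated by the screens with at most $j$ unmarked lines.
Put $K_j=\Ran_j(A_0)/H$, with basepoint $A_0$.

\step{1}{We define compatible homomorphisms $\gamma$ from $N_j$ to the Moore loop space of $K_j$.}
Place the marked point of a unary screen at the origin.
The screen is then a nonempty finite set $E\subset\bK\setminus\{0\}$ modulo dilations.
It determines a loop
\[
t\mapsto A_0\cup e^tE,\qquad t\in[-\infty,\infty].
\]
Reparametrize this loop by $\int_{-\infty}^t\rho(e^uE)\,du$, where $\rho(E)=\max_{x\in E}\min(|x|,|x|^{-1})$.
The result is a Moore loop $\gamma(E)$ of finite duration, which is unchanged when $E$ is dilated.
As a monoid of sets, $N_j$ is free, so $\gamma$ extends uniquely to a homomorphism.

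\step{2}{The homomorphism $\gamma$ is continuous.}
We must check continuity on each cell $X_{1,r}$.
By induction and (G2), it suffices to consider smooth screens $E^\nu$ that converge to a plane-tree whose screens, listed from the root, are $E_1,\ldots,E_l$.
By (G1),
\[
E^\nu=\bigsqcup_ic_i^\nu E_i^\nu,\qquad E_i^\nu\to E_i,\qquad c_{i+1}^\nu/c_i^\nu\to0.
\]
Put $t_i^\nu=-\log|c_i^\nu|$, and fix $\ell>0$.
On the window $|t-t_i^\nu|\leq\ell$, the path of $E^\nu$ in $K_j$ and the function $\rho(e^tE^\nu)$ converge uniformly, after shifting $t$, to those of $E_i$.
We also have
\[
\rho(e^tE^\nu)\leq c\exp\bigl(-\min_i|t-t_i^\nu|\bigr)
\]
for a constant $c$ independent of $\nu$.
So the part of $\gamma(E^\nu)$ outside the windows has duration $O(e^{-\ell})$, and it stays within $O(e^{-\ell})$ of the basepoint.
Letting $\ell\to\infty$, we obtain $\gamma(E^\nu)\to\gamma(E_1)\cdots\gamma(E_l)$.

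\step{3}{The adjoint map $BN_j\to K_j$ is an equivalence.}
This is trivial for $j=0$.
For $j\geq1$, write $X=X_{1,j+1}$.
By Lemma~\ref{lem:cells}, $N_j$ is the homotopy pushout of $N_{j-1}$ and the free monoid on $X$, over the free monoid on $\partial X$.
The derived functor $B$ is left adjoint to $\Omega$, so
\[
BN_j\simeq BN_{j-1}\cup_{\Sigma(\partial X)_+}\Sigma X_+.
\]
On the other hand, $\gamma$ defines a map of pairs $(\Sigma X_+,\Sigma(\partial X)_+)\to(K_j,K_{j-1})$.
It is bijective on the complements, since $\bR_{>0}$ acts freely on $K_j\setminus K_{j-1}$ with quotient $X\setminus\partial X$.
All of these spaces are compact Hausdorff, so $K_j=K_{j-1}\cup_{\Sigma(\partial X)_+}\Sigma X_+$.
The claim follows by induction.

To finish the proof, let $j\to\infty$ and apply Lemma~\ref{lem:Ran}.
\end{proof}

\subsection{Forgetting the lines is an equivalence}

The operad $\cU'$ is built from the cells $X_{k,r}$ with $k\geq2$.
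Its points are the trees of screens in which no screen is unary, and $\cU\to\cU'$ deletes the unary screens.
Forgetting the lines in each screen defines a map $p\colon\cU'\to\cT$.
For $\bK=\bC$, its restriction to $\ol M=T_1$ is induced by $\{0\}\times\bC\subset\bC^2$.

\begin{lemma}\label{lem:forget}
The map $p$ is an equivalence of operads.
\end{lemma}

\begin{proof}
\step{1}{The map $p$ is continuous.}
As before, it suffices to consider smooth plane-trees $C^\nu\to C$.
Let $S$ be a set of at least two marked points, and let $\alpha$ be the component of $C$ at which they first separate.
Property (G1) for $\alpha$ says that the $S$-coordinate of $p(C^\nu)$, in the sense of \S\ref{ss:FT}, converges to that of $p(C)$.

\step{2}{We compute the fibers of $p$ on finite stages.}
Fix $m>k\geq2$, and let $\cU'_m\subset\cU'$ be the suboperad in which each screen has at most $m$ lines.
Formula \eqref{eq:cells} builds $\cU'_m(k)$ by finitely many attachments of compact ANR pairs, so it is a compact metric ANR.

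Fix a tree $\xi\in\cT(k)$, and choose a representative of the configuration at each vertex $v$.
Let $A_v$ consist of $L\setminus\bK$ and the $a_v\leq k$ abscissae of this configuration.
A point of $\cU'_m(k)$ over $\xi$ is a choice of unmarked lines at each vertex, so we have a bijection
\begin{align}\label{eq:fiber}
\prod_v\Ran_{m-a_v}(A_v)\longrightarrow p^{-1}(\xi)\cap\cU'_m(k).
\end{align}
We claim that it is continuous, and hence a homeomorphism.

Since composition is continuous, we may assume that $\xi$ has one vertex, with configuration $z$.
We must show that the resulting map $L^{m-a_v}\to\cU'_m(k)$ is continuous.
As both spaces are metric, it is enough to check this on sequences $x^\nu\to x$ whose terms lie in a fixed dense subset.
We may thus assume that $z$ and the unmarked lines $x^\nu$ form a smooth plane-tree $C^\nu\in X_{k,m}$.

Let $C$ be any subsequential limit.
By Step 1, $p(C)=\xi$, so $C$ has exactly one non-unary component $\alpha$, and we may take its special points to be $z$.
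The translations and dilations $g^\nu$ in (G1) satisfy $g^\nu z\to z$.
Since $z$ has at least two points, $g^\nu\to1$.
So the lines of $\alpha$ are the lines through the points of $z$, together with the lines at the finite entries of $x$.
That is, $C$ and $x$ have the same image in $\cU'_m(k)$.
This proves the claim.

\step{3}{We prove the lemma.}
By \eqref{eq:fiber} and Lemma~\ref{lem:Ran}, the fibers of $\cU'_m(k)\to\cT(k)$ are $(m-k-1)$-connected ANRs.
By Smale's theorem, this map is an isomorphism on $\pi_i$ for $i<m-k$.
The space $\cU'(k)$ is the colimit of the $\cU'_m(k)$ along closed cofibrations, so the lemma follows as $m\to\infty$.
\end{proof}

\section{The action of $\ol{2M}^\bC$ on quantum cohomology}\label{s:QH}

By Thm.~\ref{thm:main}, an extension of an $\ol M$-algebra is a lift along $T_1\to T_2$.
In this section we construct such lifts, and we find an obstruction to them in $H_*(T_2)$.

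\begin{proof}[Proof of Thm.~\ref{thm:QH}]
Part (a) is Lemma~\ref{lem:etale}.
For (b), evaluate the relation in Lemma~\ref{lem:relation} on $(a,b,t,\ldots,t)$, divide by $(n-2)!$, and sum over $n$.

For (c), recall that the Taylor coefficients at $s$ of the product, in flat coordinates, make $V=T_s\cF$ an algebra over $H_*(\ol M;\bC)$ \cite{Ge}.
The operad $\ol M$ is formal \cite{GNPR}, so this structure comes from an $\ol M$-algebra with homotopy groups $V[\beta^{\pm1}]$.
If $s$ is semisimple, then this algebra is \'etale, and it extends by (a).
By (b), $\Phi$ carries the constant idempotent vector fields on $V$ to the idempotent vector fields on $\cF$.
So $\Phi^{-1}$, written in the basis of idempotents, gives the canonical coordinates.

Conversely, suppose that some $\ol{2M}^\bC$-algebra with invertible whiskers induces the CohFT at $s$.
By (b), the product has constant structure coefficients in some formal coordinates at $s$.
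If $s$ were not semisimple, the discriminant of the trace form of the product would vanish to infinite order at $s$.
It would then vanish on all of $\cF$, contrary to our assumption.
\end{proof}

\subsection{\'Etale algebras extend uniquely}

We use two results of Lurie.
A \emph{quasi-unit} of an algebra is an element such that multiplication by it, on either side, is homotopic to the identity.

\recall{Theorem 5.4.4.5, \cite{Lu}}{For $n\geq1$, forgetting the unit identifies unital $E_n$-algebras with nonunital $E_n$-algebras that admit a quasi-unit, and the maps between them that preserve quasi-units.}

\recall{Theorem 7.5.0.6 and \S7.5.1, \cite{Lu}}{Let $R$ be an $E_\infty$-ring, and let $n\geq2$.
Then $\pi_0$ is an equivalence from unital \'etale $E_n$-algebras in $R$-modules to \'etale $\pi_0R$-algebras.}

\begin{lemma}\label{lem:etale}
The space of lifts of an \'etale $T_1$-algebra to a $T_2$-algebra is contractible.
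\end{lemma}

\begin{proof}
Let $\cE_n$ be the $\infty$-groupoid of nonunital $E_n$-algebras $A$ in $R$-modules whose homotopy groups satisfy the \'etaleness condition of the introduction.
Multiplication by the unit of $\pi_0A$ is an equivalence, and it is idempotent up to homotopy.
It is therefore homotopic to the identity, so $A$ has a quasi-unit.
By the two results above, $\cE_4$ and $\cE_2$ are both equivalent, via $\pi_0$, to the groupoid of \'etale $\pi_0R$-algebras.
So the restriction map $\cE_4\to\cE_2$ is an equivalence.

This map is $S^1$-equivariant and preserves the underlying module.
It thus remains an equivalence after we take homotopy fixed points and form the fiber product in \eqref{eq:circle}.
\end{proof}

\begin{remark}
In this proof, the $E_n$-structures have no deformations, and the CohFT is encoded in the trivialization of the circle action.
Such a trivialization is the homotopical form of Givental's $R$-matrix \cite{DSV}.
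So Lemma~\ref{lem:etale} rests on the same mechanism as the genus-0 part of the Givental--Teleman classification \cite{Te}.
\fin
\end{remark}

\subsection{A relation among the fibers of $\pi$}

For $\xi\in\Conf_n(\bC)$, let $Z_\xi\subset T_2(n)$ be the closure of
\[
Z_\xi^\circ=\bigl\{[(\xi_1,y_1),\ldots,(\xi_n,y_n)]\:\big|\:y\in\bC^n\bigr\}\cong\bC^n/\bC.
\]
The fiber of $\pi\colon2M^\bC_{(1,\ldots,1)}\to M_{0,n+1}$ over $[\xi]$ maps isomorphically onto $Z_\xi^\circ$.
For $\xi$ in a dense Zariski-open set, the class $[Z_\xi]\in H_{2n-2}(T_2(n))$ is independent of $\xi$, and so it is $S_n$-invariant.
This class induces the operation $\phi_n$.
We use the names $\phi_n$ and $m_n$ for the classes as well as for the operations.

\begin{lemma}\label{lem:relation}
For $n\geq2$, the following relation holds in $H_{2n-4}(T_2(n))$:
\begin{align}\label{eq:relation}
\phi_{n-1}\bigl(m_2(v_1,v_2),v_3,\ldots,v_n\bigr)=\sum_Pm_{\#P}\bigl((\phi_{\#S}(v_S))_{S\in P}\bigr).
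\end{align}
The sum is over the partitions $P$ of $\{1,\ldots,n\}$ in which $1$ and $2$ lie in different blocks.
\end{lemma}

\begin{proof}
The case $n=2$ is trivial, so assume $n\geq3$.
Choose $\xi$ so that all of its subtuples are general.
Let $W_\xi\subset Z_\xi$ be the closure of the hyperplane $\{y_1=y_2\}\subset Z_\xi^\circ$.

\step{1}{The class $[W_\xi]$ is the right-hand side of \eqref{eq:relation}.}
Consider a sequence in $Z_\xi^\circ$ that leaves every compact set.
After passing to a subsequence, each $y_i-y_j$ converges in $\bP^1$.
Having a finite limit is an equivalence relation on the indices, so it defines a partition $P$ with at least two blocks.
In the limit, each block $S$ forms a point of $Z^\circ_{\xi|S}$, and distinct blocks separate vertically.
Thus
\[
Z_\xi\setminus Z_\xi^\circ=\bigsqcup_{\#P\geq2}\Bigl(\ol M_{\#P}\times\prod_{S\in P}Z^\circ_{\xi|S}\Bigr).
\]
Each piece has dimension $n-2$, and its closure $D_P$ has class $m_{\#P}((\phi_{\#S})_{S\in P})$.

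Near a general point of $D_P$, the variety $Z_\xi$ has the injective holomorphic parametrization
\[
y_i=Y_S/\epsilon+\eta_i,\qquad i\in S\in P.
\]
Here two of the $Y_S$ are fixed at $0$ and $1$, and one $\eta_i$ in each block is fixed at $0$.
The divisor $D_P$ is given by $\epsilon=0$.
So $y_1-y_2$ has a simple pole along $D_P$ if $P$ separates $1$ from $2$, and it has neither a zero nor a pole there otherwise.
Its divisor is therefore $W_\xi-\sum_PD_P$, summed over the partitions in \eqref{eq:relation}.

\step{2}{The class $[W_\xi]$ is the left-hand side of \eqref{eq:relation}.}
Let $\xi_2\to\xi_1$, keeping $\xi'=(\xi_1,\xi_3,\ldots,\xi_n)$ fixed, and let $W_0$ be the limit cycle of $W_\xi$.
On the hyperplane $y_1=y_2$, the points $z_i=(\xi_i,y_i)$ satisfy
\[
\frac{|z_1-z_2|}{|z_1-z_j|}\leq\frac{|\xi_1-\xi_2|}{|\xi_1-\xi_j|}\longrightarrow0\qquad(j\geq3),
\]
uniformly in $y$.
So $W_0$ lies in the boundary divisor $T_2(n-1)\times T_2(2)$ on which $z_1$ and $z_2$ have collided.

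The vector $z_1-z_2$ is always horizontal, and the morphism that forgets $z_2$ maps $W_\xi$ birationally onto $Z_{\xi'}$.
Hence $W_0$ is supported on $Z_{\xi'}\times\{\text{horizontal}\}$.
Its pushforward under the forgetful morphism is $Z_{\xi'}$, so its multiplicity is one.
\end{proof}

\section{Further directions}\label{s:further}

We have not treated algebras with several 1-morphisms or with noninvertible whiskers.
In view of Thm.~\ref{thm:MW}, we expect them to be families of CohFTs with an $S^1$-equivariant $E_2$-multiplication by $E_2$-maps.
We have also not compared our homotopy-coherent algebras in chain complexes with the strict chain-level definition of \cite{BC}.

The action in Thm.~\ref{thm:QH} is constructed by homotopy theory.
It would be interesting to realize it by counting maps whose domains are plane-trees.
For a CohFT that is nowhere semisimple, Thm.~\ref{thm:QH}(b) is a necessary condition for the existence of an extension.
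We do not claim that it is sufficient.

\appendix

\section{Examples}\label{s:examples}

The case $n=3$ of \eqref{eq:relation} expresses $m_3$ in terms of the operation $\phi_2$ of $\ol{2M}^\bC_{(1,1)}\cong\bP^1$:
\begin{align}\label{eq:three}
m_3(a,b,c)=\phi_2(ab,c)-a\,\phi_2(b,c)-b\,\phi_2(a,c).
\end{align}

\begin{example}
The big quantum cohomology of $\bP^1$ has $h\star h=e^{s_1}$ at the point $s_0+s_1h$.
It is semisimple at the origin, so $\ol{2M}^\bC$ acts there.
The canonical coordinates are $s_0\pm2(e^{s_1/2}-1)$, so
\[
\Phi(t_0+t_1h)=t_0+2\log(1+t_1/2)\,h,\qquad\phi_n(h,\ldots,h)=(-1/2)^{n-1}(n-1)!\,h.
\]
For $a=b=c=h$, relation \eqref{eq:three} reads $1=0+\frac12+\frac12$.
\fin
\end{example}

\begin{example}
The Frobenius manifold of type $A_2$ has $x\star x=s_1$ at the point $s_0+s_1x$.
At the origin, $x^2=0$ and $m_3(x,x,x)=1$.
Relation \eqref{eq:three} would give $1=-2x\,\phi_2(x,x)$, which is impossible because $x$ is nilpotent.
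In agreement with Thm.~\ref{thm:QH}(c), there is no extension at this point.
\fin
\end{example}

\end{document}
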